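\documentclass{amsart}
\usepackage{fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{A loopless Gray code for open and closed meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list the open meanders of order $n$ so that each permutation is obtained from the previous one by moving two adjacent entries. This settles the remaining case of a question of Sawada and Li. Each step changes at most four arcs, which is best possible. The list can be generated with constant worst-case delay and linear memory. The same results hold for closed meanders, and in that case the list is cyclic.
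\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{open meander} of order $n$ is a curve, the \emph{river}, which arrives from the north-west, crosses a horizontal \emph{road} $n$ times without meeting itself, and leaves towards the east. Curves are considered up to deformation. Number the crossings from left to right, and record them in the order in which the river visits them. The resulting permutation determines the meander; see Figure~\ref{fig:meander}. A \emph{closed meander} is defined in the same way from a closed river.

The numbers of open meanders are $1,1,2,3,8,14,42,81,262,\dots$ (A005316 in~\cite{oeis}). No formula for them is known, and neither is their exact growth rate~\cite{AP05,LZ93}. Here we consider the problem of listing meanders efficiently.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\draw[gray] (0.3,0)--(8.7,0);
\foreach \i in {1,...,6} {\fill (\i,0) circle (2pt); \node[below left] at (\i,0) {\small$\i$};}
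\draw (7,0) circle (2pt); \node[below] at (7,0) {\small$\omega$};
\draw (8,0) circle (2pt); \node[below] at (8,0) {\small$\alpha$};
\foreach \a/\b in {1/4,2/3,5/8,6/7} \draw (\a,0) to[bend left=80] (\b,0);
\foreach \a/\b in {1/2,4/5,3/6} \draw (\a,0) to[bend right=80] (\b,0);
\end{tikzpicture}
\caption{The open meander $541236$. The arcs at $\alpha$ and $\omega$ represent the two unbounded ends of the river.}
\label{fig:meander}
\end{figure}

\subsection{Exhaustive generation}
A generation algorithm runs in \emph{constant amortized time} if its total running time is proportional to the number of objects. It is \emph{loopless}~\cite{Eh73} if, after initialization, it turns each object into the next in a bounded number of operations.

Franz and Earnshaw~\cite{FE02} gave a constructive enumeration of closed meanders. Bobier and Sawada~\cite{BS10} generated open meanders as a special case of meandric systems. Sawada and Li~\cite{SL12} then achieved constant amortized time for two larger families, stamp foldings and semi-meanders, in which one or both ends of the river may be enclosed. By pruning their search they obtained a faster algorithm for open meanders, but their constant bound does not cover this case. To our knowledge, no constant amortized time algorithm has been given for open or closed meanders.

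\subsection{Gray codes}
A \emph{Gray code} is a list of all objects of a given size in which consecutive objects differ by a small change. The following question is also recorded in M\"utze's survey~\cite{Mu23}.

\begin{question}[Sawada, Li 2012~\cite{SL12}]\label{q:SL}
Which of the three families of stamp foldings, semi-meanders and open meanders admit a Gray code?
\end{question}

Liu and Wong~\cite{LW23}, and Liu, Wong, Lam and Im~\cite{LWLI24}, gave Gray codes for the first two families. Their operation, a \emph{stamp rotation}, exchanges two adjacent blocks of the permutation. We show in Proposition~\ref{prop:lower} that this operation cannot give a Gray code for open meanders of any order $n\ge3$.

For closed meanders, Heitsch and Tetali~\cite{HT11} studied local moves that change two arcs on each side of the road, or three arcs on one side. They proved connectivity results and diameter bounds. Our steps have these same two sizes, and we use them to visit every meander exactly once.

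\subsection{Generating trees}
The search of Sawada and Li lengthens the river by one crossing at a time, so it passes through objects that are not open meanders. We use a tree all of whose nodes are open meanders. The parent of a meander is found by removing its rightmost arc between neighbouring crossings. Removing such an arc is a standard operation on meanders, and defining a tree by a canonical removal is the method of reverse search~\cite{AF96}.

To obtain a Gray code from this tree, we establish the following:
\begin{enumerate}
\item the children of each node can be ordered so that consecutive ones are close;
\item the first and last children are given by two operations that preserve closeness.
\end{enumerate}
We then reverse the order of the children at every second node. This last device is that of the Steinhaus--Johnson--Trotter order. It was formulated in general by Li and Sawada~\cite{LS09}, and it is also used in~\cite{LW23,LWLI24}.

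\subsection{Main results}
Our notion of closeness is the following.

\begin{defn}
Two distinct words differ by a \emph{pair move at $u$} if $u$ and $u+1$ are adjacent entries, in either order, in each of them, and deleting these two entries from both leaves the same word.
\end{defn}

For instance, $125436$ and $541236$ differ by a pair move at $4$.

\begin{theorem}\label{thm:gray}
For every $n\ge1$, the open meanders of order $n$ can be listed, each exactly once, so that consecutive permutations differ by a pair move. For odd $n\ge3$, the last and first permutations also differ by a pair move.
\end{theorem}

\begin{theorem}\label{thm:loopless}
This list can be generated in a doubly linked list with $O(1)$ worst-case time per meander, after $O(n)$ initialization time, using $O(n)$ words of memory.
\end{theorem}

Theorem~\ref{thm:gray} completes the answer to Question~\ref{q:SL}. A pair move changes at most four arcs, and no ordering can do with three. Both theorems transfer to closed meanders (Corollary~\ref{cor:closed}).

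\subsection{Organization of the paper}
Section~\ref{sec:arcs} introduces arc diagrams and shows that smaller moves do not suffice. The generating tree is built in Section~\ref{sec:tree}. We prove Theorem~\ref{thm:gray} in Section~\ref{sec:gray} and Theorem~\ref{thm:loopless} in Section~\ref{sec:algo}. Section~\ref{sec:persp} lists some remaining questions.

\section{Arc diagrams and pair moves}\label{sec:arcs}

In this section we give the combinatorial definition used in the proofs, and we measure the effect of a pair move on the arcs.

\subsection{Arc diagrams}
Let $w=w_1\cdots w_n$ be a permutation of $\{1,\dots,n\}$. Place the \emph{points} $1,\dots,n$ on a line, followed by two \emph{end symbols} $\omega<\alpha$. Set $w_0=\alpha$ and $w_{n+1}=\omega$. For $0\le i\le n$, join $w_i$ to $w_{i+1}$ by an arc. The arc lies on the upper side, denoted $+$, if $i$ is even, and on the lower side, denoted $-$, if $i$ is odd. Two arcs $\{a,b\}$ and $\{c,d\}$ on the same side \emph{cross} if $a<c<b<d$.

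\begin{defn}
The permutation $w$ is an \emph{open meander} if no two of its arcs cross. We write $\M_n$ for the set of open meanders of order $n$.
\end{defn}

The \emph{vertices} of a side are the $n$ points together with the end symbols whose arc is on that side. Thus $\alpha$ is always an upper vertex, while $\omega$ is an upper vertex for even $n$ and a lower one for odd $n$. The arcs on each side form a noncrossing perfect matching of its vertices. Conversely, two such matchings whose union is a single path from $\alpha$ to $\omega$ define an open meander.

An arc joining two points $i$ and $i+1$ is called \emph{small}. The same two points cannot be joined on both sides, since the two arcs would form a cycle.

\begin{lemma}\label{lem:basic}
Let $w\in\M_n$.
\begin{enumerate}
\item[(a)] If a nonempty interval of points is matched within itself on one side, then it contains a small arc on that side.
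\item[(b)] We have $w_i\equiv i \pmod 2$ for $1\le i\le n$.
\item[(c)] If $n\ge3$, then $w$ has a small arc $\{r,r+1\}$ with $r\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
When an arc joins two points, the points between them are matched among themselves on that side. Hence a shortest arc in the interval is small, which proves (a). It also follows that $w_i$ and $w_{i+1}$ have opposite parities for $1\le i<n$. The points to the left of $w_1$ are matched among themselves on the upper side, since none of their arcs can cross $\{w_1,\alpha\}$. So $w_1$ is odd, and (b) follows.

For (c), the arcs $\{w_1,w_2\}$ and $\{w_2,w_3\}$ lie on opposite sides. By (a), each side has a small arc. At most one of these is $\{1,2\}$.
\end{proof}

Some authors number the crossings along the river and read them along the road, which replaces $w$ by $w^{-1}$. This gives the same set of permutations. To see this, draw the meander in a disc. The cyclic order of the four ends of the river and the road is unchanged if we exchange the two curves and reflect the disc. Theorem~\ref{thm:gray} therefore holds in either convention.

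\subsection{The size of a move}
Two meanders of the same order \emph{differ in $k$ arcs} if exactly $k$ arcs of the first are not arcs, on the same side, of the second.

\begin{lemma}\label{lem:four}
Open meanders that differ by a pair move differ in at most four arcs.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ differ by a pair move at $u$. Three arcs of $w$ meet $u$ or $u+1$. Any other arc of $w$ is an arc of $w'$ unless the pair lies between its two ends in the word $\alpha w'\omega$, and this happens for at most one arc. The positions of the other entries change by $0$ or $\pm2$, so the arcs that are kept stay on the same side.
\end{proof}

\begin{prop}\label{prop:lower}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] In every ordering of $\M_n$, some two consecutive meanders differ in at least four arcs.
\item[(b)] Exchanging two adjacent nonempty blocks of $12\cdots n$ never gives an open meander.
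\end{enumerate}
\end{prop}

\begin{proof}
(a) Close the river as follows. If $n$ is odd, identify $\alpha$ and $\omega$ with a new point $n+1$. If $n$ is even, set $\omega=n+1$ and $\alpha=n+2$, and join them by a lower arc. We obtain a Jordan curve crossing the road at $N$ points, where $N$ is even and depends only on $n$.

The segments $[1,2],[3,4],\dots$ cut the interior of this curve into $N/2+1$ regions. Taking the outermost arc of a region is a bijection from these regions to the arcs with odd left end. Hence, if $\beta^s$ counts the arcs on side $s$ with odd left end, then
\[
\beta^++\beta^-=N/2+1 .
\]
Distinct perfect matchings of a set differ in at least two arcs. So two meanders that differ in at most three arcs agree on one side, and therefore have the same value of $\beta^-$. But $\beta^-$ takes different values on the open meanders $1234\cdots n$ and $3214\cdots n$.

(b) Let the blocks be $a+1,\dots,b$ and $b+1,\dots,c$, and suppose the result is an open meander. By Lemma~\ref{lem:basic}(b), both blocks have even length. The new word then has the arcs $\{a,b+1\}$ and $\{a+1,c\}$ on the same side, where $a$ is read as $\alpha$ if $a=0$. These arcs cross, since $a+1<b+1<c$.
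\end{proof}

\section{A generating tree for open meanders}\label{sec:tree}

We first describe all the ways of adding a small arc to a meander. We then determine when the added arc is the rightmost small one.

\subsection{Inserting a pair}\label{sec:insert}
Let $w\in\M_n$, let $1\le g\le n$, and let $s$ be a side. \emph{Gap $g$} is the part of the road immediately to the right of the point $g$. The \emph{reading} from $(g,s)$ lists the vertices of side $s$ in cyclically decreasing order, starting at $g$:
\[
g,\ g-1,\ \dots,\ 1,\quad \text{the end symbols of side $s$ from right to left},\quad n,\ \dots,\ g+1 .
\]
Crossings depend only on the cyclic order, so the arcs of side $s$ are also noncrossing with respect to the reading. Let
\[
\{x_1,y_1\},\ \dots,\ \{x_d,y_d\},\qquad d=d(g,s),
\]
be the outermost arcs in the reading, in order, with $x_j$ before $y_j$. Then $x_1=g$, the vertex $x_{j+1}$ immediately follows $y_j$, and $y_d$ is the last vertex of the reading. Geometrically, these are the arcs that can be reached from gap $g$ on side $s$.

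\begin{defn}
For $1\le j\le d(g,s)$, the \emph{insertion} $w[g,s,j]$ is obtained as follows. Place two new points $u<v$ in gap $g$. Replace $\{x_j,y_j\}$ by the arcs $\{x_j,u\}$ and $\{v,y_j\}$ on side $s$, and add the arc $\{u,v\}$ on side $-s$. Finally renumber the points, so that $u=g+1$ and $v=g+2$.
\end{defn}

\begin{example}
Take $w=1234$, $g=3$ and $s=+$. The reading is $3,2,1,\alpha,\omega,4$, and the outermost arcs are $\{3,2\}$, $\{1,\alpha\}$ and $\{\omega,4\}$. The three insertions are $125436$, $541236$ and $123654$.
\end{example}

\begin{lemma}\label{lem:insert}
Every insertion is an open meander of order $n+2$. Conversely, let $c\in\M_{n+2}$ have the small arc $\{g+1,g+2\}$ on side $-s$, where $g\ge1$. Then $c=w[g,s,j]$ for a unique $w\in\M_n$ and a unique $j$.
\end{lemma}

\begin{proof}
Inserting or deleting the pair preserves the property that the arcs form a single path from $\alpha$ to $\omega$. A small arc crosses nothing, so only side $s$ has to be examined.

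List the vertices of side $s$ of the larger diagram as $u$, then the reading, then $v$. This is their cyclically decreasing order. Let $x$ and $y$ be the partners of $u$ and $v$ on this side. The matching is noncrossing if and only if $x$ precedes $y$ and the vertices before $x$, between $x$ and $y$, and after $y$ form three intervals of the reading, each matched within itself without crossings. This says exactly that replacing the two arcs by $\{x,y\}$ gives a noncrossing matching in which $\{x,y\}$ is outermost.
\end{proof}

Two properties of insertions will produce the Gray code. The second one links neighbouring gaps.

\begin{lemma}\label{lem:gaps}
Let $w\in\M_n$.
\begin{enumerate}
\item[(a)] Any two distinct insertions into $w$ at gap $g$, on the same side or not, differ by a pair move at $g+1$.
\item[(b)] If $g<n$, then $w[g,s,d(g,s)]=w[g+1,-s,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
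(a) Deleting $g+1$ and $g+2$ from either word leaves $w$, with its entries greater than $g$ increased by $2$.

(b) Let $a$ and $b$ be the partners of the point $g+1$ on sides $s$ and $-s$. The first insertion uses the arc $\{a,g+1\}$, and the second uses $\{g+1,b\}$. Both replace the subpath $a,\,g+1,\,b$ by $a,\,g+1,\,g+2,\,g+3,\,b$, and they renumber the other points in the same way.
\end{proof}

\subsection{Succession rule}
The \emph{parent} of an open meander of order at least $3$ is obtained by deleting the two ends of its rightmost small arc and renumbering. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:insert}, the parent is an open meander. The meanders of odd order thus form a tree with root $1$, and those of even order form a tree with root $12$.

\begin{theorem}\label{thm:tree}
Let $w\in\M_n$ with $n\ge2$, and let $\{r,r+1\}$ be its rightmost small arc. The children of $w$, each listed once, are given by
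\[
w\ \longrightarrow\
\begin{array}{llr}
w[n,s,j], & \text{for $s\in\{+,-\}$ and $1\le j\le d(n,s)$,} & \text{\small (1)}\\[2mm]
w[g,s,j], & \text{for $r\le g<n$, $s\in\{+,-\}$ and $1\le j<d(g,s)$.} & \text{\small (2)}
\end{array}
\]
For $n=1$, the children are those of line \textup{(1)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:insert}, the children are the insertions in which $\{u,v\}$ is the rightmost small arc, and each child determines its triple $(g,s,j)$. Insertions at gap $n$ always qualify, which gives line (1). Now let $g<n$.

Suppose that $g\ge r$. No small arc of $w$ lies to the right of the gap, and an insertion never makes an old arc small. So the only possible small arc to the right of $\{u,v\}$ is $\{v,y_j\}$. It is small exactly when $y_j$ is the old point $g+1$, that is, when $j=d(g,s)$. This gives line (2).

Suppose that $g<r$. If the insertion does not use the arc $\{r,r+1\}$, then this arc remains small and lies to the right of $\{u,v\}$. If it does use this arc, then $x_j=r+1$ and $y_j=r$. Since the arc is outermost in the reading, the points $g+1,\dots,r-1$ are matched among themselves on side $s$. If there are no such points, then $\{v,y_j\}$ is small. Otherwise they contain a small arc by Lemma~\ref{lem:basic}(a), and the insertion leaves it intact. In all cases $\{u,v\}$ is not the rightmost small arc.
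\end{proof}

\section{The Gray code}\label{sec:gray}

We now establish the two properties announced in the introduction, and then assemble the list. We write $\overline{S}$ for the reversal of a list $S$.

\subsection{Ordering the children}\label{sec:tour}
For $w\in\M_n$ and a side $s$, define the \emph{extreme child}
\[
\eps_s(w)=w[n,s,d(n,s)] .
\]
Let $B(g,s)$ be the list of the children $w[g,s,j]$ given by Theorem~\ref{thm:tree}, in decreasing order of $j$.

Suppose that $n\ge2$, and let the rightmost small arc $\{r,r+1\}$ of $w$ lie on side $t$. For $g<n$, we have $d(g,s)=1$ exactly when $\{g,g+1\}$ is an arc on side $s$. So among the lists $B(g,s)$ with $r\le g\le n$, the only empty one is $B(r,t)$. Every other one ends with $w[g,s,1]$.

We arrange these lists in two \emph{branches}, in which the side alternates as the gap moves to the left:
\[
S_s(w)=B(n,s)\,B(n-1,-s)\,B(n-2,s)\cdots B\bigl(r,(-1)^{n-r}s\bigr),\qquad s\in\{+,-\}.
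\]
For $n=1$ we set $S_s(w)=B(1,s)$. The \emph{tour} of $w$ is
\[
T(w)=S_+(w)\,\overline{S_-(w)} .
\]

\begin{example}
For $w=3214$ we have $r=2$ and $t=-$. The branches are
\[
S_+(w)=(321456,\ 345216,\ 523416),\qquad S_-(w)=(321654,\ 543216).
\]
Their last entries differ by a pair move at $3$.
\end{example}

\begin{prop}\label{prop:tour}
The tour $T(w)$ contains each child of $w$ exactly once. It begins with $\eps_+(w)$ and ends with $\eps_-(w)$. Consecutive entries differ by a pair move at some $u\ge2$.
\end{prop}

\begin{proof}
Each $B(g,s)$ occurs in exactly one branch, and $S_s(w)$ begins with $\eps_s(w)$. This proves the first two statements. By Lemma~\ref{lem:gaps}(a), it remains to show that consecutive entries are insertions at a common gap.

This is clear within one list $B(g,s)$. The last entry of $B(g+1,-s)$ is $w[g+1,-s,1]$, which is an insertion at gap $g$ by Lemma~\ref{lem:gaps}(b). So it has a gap in common with the first entry of $B(g,s)$, if there is one.

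Finally, consider the ends of the two branches. One branch ends with $w[r,-t,1]$. The other contains the empty list $B(r,t)$, and so it ends with $w[r+1,-t,1]$. By Lemma~\ref{lem:gaps}(b), this equals $w[r,t,1]$. Both ends are therefore insertions at gap $r$. For $n=1$, the two children are insertions at gap $1$.
\end{proof}

\subsection{The extreme children}
The extreme children have a simple description as words, which does not depend on the shape of $w$.

\begin{prop}\label{prop:lift}
Let $w\in\M_n$. Then
\[
\begin{array}{lll}
\eps_+(w)=(n+2)(n+1)\,w, & \eps_-(w)=w\,(n+1)(n+2), & \text{if $n$ is odd;}\\[2mm]
\eps_+(w)=w\,(n+1)(n+2), & \eps_-(w)=w\big|_{1\,\mapsto\,1\,(n+2)(n+1)}, & \text{if $n$ is even,}
\end{array}
\]
where the last expression replaces the entry $1$ by the three entries shown. Consequently, if $w,w'\in\M_n$ differ by a pair move at $u\ge2$, then so do $\eps_s(w)$ and $\eps_s(w')$, for both sides $s$.
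\end{prop}

\begin{proof}
The insertion $\eps_s(w)$ uses the arc at $y_d$, the last vertex of the reading from $(n,s)$, and joins $y_d$ to $n+2$. For odd $n$, this vertex is $\alpha$ on the upper side and $\omega$ on the lower side. For even $n$, it is $\omega$ on the upper side and $1$ on the lower side. By Lemma~\ref{lem:basic}(b), the lower arc at $1$ joins it to the following entry of the word. This gives the four formulas.

In each case the new entries are placed at one end of the word or directly after $1$. Since $u\ge2$, they do not separate $u$ from $u+1$, and placing them commutes with deleting $u$ and $u+1$.
\end{proof}

\subsection{The list}
Set $L_1=(1)$ and $L_2=(12)$. If $L_n=(w^1,w^2,w^3,\dots)$, define
\[
L_{n+2}=T(w^1)\ \overline{T(w^2)}\ T(w^3)\ \overline{T(w^4)}\cdots .
\]
Table~\ref{tab:lists} shows the first lists.

\begin{table}[ht]
\small
\begin{tabular}{cl}
$n$ & $L_n$\\ \hline
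3 & $321,\ 123$\\
4 & $1234,\ 3214,\ 1432$\\
5 & $54321,\ 52341,\ 34521,\ 32145\ \mid\ 12345,\ 14325,\ 12543,\ 54123$\\
6 & $123456,\ 125436,\ 541236,\ 123654,\ 165234\ \mid$\\
  & $321654,\ 543216,\ 523416,\ 345216,\ 321456\ \mid$\\
  & $143256,\ 145632,\ 163452,\ 165432$
\end{tabular}
\smallskip
\caption{The Gray codes for $3\le n\le6$. Bars separate children of different parents.}
\label{tab:lists}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:gray}]
We show by induction that $L_n$ contains every element of $\M_n$ once, and that consecutive entries differ by a pair move at some $u\ge2$. This is trivial for $n=1,2$.

Assume it for $L_n$. Every meander of order $n+2$ has exactly one parent, so it occurs once in $L_{n+2}$. Steps within a tour are covered by Proposition~\ref{prop:tour}. Any other step goes from $\eps_s(w^i)$ to $\eps_s(w^{i+1})$, with $s=-$ for odd $i$ and $s=+$ for even $i$. It is covered by Proposition~\ref{prop:lift}.

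Now let $n\ge3$ be odd. Reflection in the road reverses the word, so it is an involution of $\M_n$ without fixed points. Hence $L_n$ has even length. It follows that the first and last entries of $L_{n+2}$ are the images under $\eps_+$ of the first and last entries of $L_n$. The two entries of $L_3$ differ by a pair move at $2$. By Proposition~\ref{prop:lift}, the same is true of the first and last entries of $L_n$ for every odd $n\ge3$.
\end{proof}

\section{Loopless generation}\label{sec:algo}

We work on a random access machine with words of $O(\log n)$ bits. We first generate $L_n$ in constant amortized time, and then remove the amortization.

\subsection{Data structure}
The word $\alpha w\omega$ is stored as a doubly linked list, whose nodes are indexed by the entries. By Lemma~\ref{lem:basic}(b), the upper partner of an odd point is its predecessor and its lower partner is its successor. For an even point it is the other way round. So the list also stores the arc diagram, and partners are found in constant time. A pair move changes a bounded number of pointers and requires no renumbering.

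Let $w^{(m)}$ be the ancestor of order $m$ of the current meander, with $w^{(n)}$ the current meander itself. For each such $m\ge3$ we store:
\begin{itemize}
\item the gap $g$ and the side $s$ for which $w^{(m)}=w^{(m-2)}[g,s,j]$, as in Theorem~\ref{thm:tree};
\item a direction, which is \emph{down} on the first branch of the current tour and \emph{up} on the second.
\end{itemize}
The rightmost small arc of $w^{(m)}$ is then $\{g+1,g+2\}$, on side $-s$. So the values $r$ and $t$ of the parent $w^{(m-2)}$ can be read from the record for $m-2$. For the root $12$ they are $r=1$ and $t=-$.

The index $j$ is not stored. When the list holds $w^{(m)}$, the vertices $x_j$ and $y_j$ are the partners of $g+1$ and $g+2$ on side $s$. We have $j=1$ exactly when $x_j=g$, and $j=d(g,s)$ exactly when $y_j$ is the last vertex of the reading. The vertex $x_{j+1}$ follows $y_j$ in the reading, the vertex $y_{j-1}$ precedes $x_j$, and the other ends of these two arcs are their partners. Thus we can test the two extreme values of $j$, and pass to $j\pm1$, in constant time.

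\subsection{One step}
The procedure $\textsc{Next}(m)$ is called when the list holds $w^{(m)}$. Write $k=m-2$, and abbreviate $w^{(k)}[g,s,j]$ to $[g,s,j]$. Exactly one of the following cases applies, and the record for $m$ is updated accordingly.
\begin{enumerate}
\item \emph{Down, and $j>1$.} Move to $[g,s,j-1]$.
\item \emph{Down, $j=1$, $k\ge2$, $g>r$ and $(g-1,-s)\ne(r,t)$.} The current meander equals $[g-1,-s,d]$, where $d=d(g-1,-s)$. Move to $[g-1,-s,d-1]$.
\item \emph{Down, in all other cases.} The first branch is finished. If $k=1$, move to $[1,-s,1]$. Otherwise the current meander is one of $[r,-t,1]$ and $[r+1,-t,1]=[r,t,1]$; move to the other. Set the direction to up.
\item \emph{Up, and $j<d(g,s)$.} Move to $[g,s,j+1]$. If $g<k$ and $j+1=d(g,s)$, record it as $[g+1,-s,1]$.
\item \emph{Up, and $j=d(g,s)$.} Then $g=k$, and the current meander is $\eps_s(w^{(k)})$. If $k\le2$, the listing is complete. Otherwise delete the entries $m-1$ and $m$, call $\textsc{Next}(k)$, apply $\eps_s$, and set the direction to down.
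\end{enumerate}
We start from the root and apply $\eps_+$ until the order is $n$, with every direction set to down. This takes $O(n)$ time.

\begin{prop}\label{prop:cat}
For $n\ge3$, repeated calls to $\textsc{Next}(n)$ produce $L_n$. There is a constant $C$ such that any $b$ consecutive calls take time at most $C(2b+n)$.
\end{prop}

\begin{proof}
Starting at $\eps_s(w^{(k)})$, cases (1)--(4) run through $S_s(w^{(k)})\,\overline{S_{-s}(w^{(k)})}$. This list is $T(w^{(k)})$ for $s=+$ and its reversal for $s=-$. Case (5) passes to the next parent and keeps the side. The first statement follows by induction from the definition of $L_n$.

Cases (1), (2) and (4) take constant time by the discussion above. Case (3) moves a pair from one arc at a known point to the other arc at that point, which also takes constant time. Apart from its recursive call, so does case (5), by Proposition~\ref{prop:lift}.

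Case (5) sets the direction to down, so it never applies in two consecutive calls to $\textsc{Next}(m)$. Hence $b$ consecutive calls to $\textsc{Next}(n)$ cause at most $\lceil b/2^i\rceil$ calls to $\textsc{Next}(n-2i)$. Summing over $0\le i<n/2$ gives at most $2b+n$ calls in total.
\end{proof}

\subsection{Constant delay}
To bound the worst case, we let the generator run ahead of the output and buffer its steps. This is the output queue method of Uno~\cite{Uno03}.

\begin{proof}[Proof of Theorem~\ref{thm:loopless}]
We may assume that $n\ge3$. In each call to $\textsc{Next}(n)$ other than the last, the deepest recursive call makes a pair move at some $u\ge2$. By Proposition~\ref{prop:lift}, the net effect on the meander of order $n$ is a pair move at the same $u$. When the call ends, we append to a queue a record containing $u$, the new order of the pair, and its new predecessor. The last call appends an end marker. We enlarge $C$ to include this work. The recursion is kept on an explicit stack, so that the generator can be interrupted at any moment.

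The queue has capacity $n$, and the generator pauses whenever it is full. During initialization we copy the first meander to a second linked list, which is the output. We then run the generator until the queue is full or the generator has finished. By Proposition~\ref{prop:cat}, this takes $O(n)$ time. Each later round removes one record, applies it to the output list, and then runs the generator for $3C$ time units or until it pauses. A round takes constant time, and the total memory is $O(n)$.

It remains to check that the queue is nonempty at the start of each round. This is clear once the end marker has been appended. Before that, suppose that $b$ rounds have begun and ended since the queue was last full. If $b<n$, one of the $n$ records it held then is still there. If $b\ge n$, the generator has since run for time $3Cb\ge C(2b+n)$, starting between two calls. By Proposition~\ref{prop:cat}, it has appended at least $b$ records, while only $b$ have been removed.
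\end{proof}

\subsection{Closed meanders}
A closed meander with $2k$ crossings is a pair of noncrossing perfect matchings of $\{1,\dots,2k\}$ whose union is a single cycle. Identifying $\alpha$ and $\omega$ with the point $2k$ gives a bijection from $\M_{2k-1}$ to these pairs, and it preserves arcs. Combining our two main theorems with Lemma~\ref{lem:four} and Proposition~\ref{prop:lower}(a), we obtain the following.

\begin{corollary}\label{cor:closed}
For $k\ge2$, the closed meanders with $2k$ crossings have a cyclic ordering in which consecutive meanders differ in at most four arcs, and four cannot be replaced by three. The ordering can be generated looplessly, with $O(k)$ initialization time and memory.
\end{corollary}

\section{Perspectives}\label{sec:persp}

For even $n$, our list is a Hamilton path in the graph of pair moves, and we do not claim that it closes up. The last and first entries of $L_6$, for example, do not differ by a pair move. The parity argument used for odd orders fails because $|\M_n|$ can be odd. We do not know whether this graph has a Hamilton cycle for every even $n\ge4$.

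The succession rule of Theorem~\ref{thm:tree} depends on the numbers $d(g,s)$, and updating them requires more information about the diagram. A shorter label that determines the labels of the children would turn the tree into a tool for counting as well as for generation.

Finally, Theorem~\ref{thm:gray} shows that pair moves connect $\M_n$, so they can be used to define a Markov chain on open meanders with uniform stationary distribution. Its mixing time is a natural companion to the questions raised by Heitsch and Tetali~\cite{HT11}.

\end{document}
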